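# The Euler characteristic formula for ∂-Morin maps, by reflecting the fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwakura recently expressed the Euler characteristic of an even-dimensional compact manifold with boundary in terms of the singular strata of a ∂-Morin map to an odd-dimensional Euclidean space. His proof doubles the map and quotes the formula for closed manifolds. We give a short direct proof, for any target manifold, which includes the closed case. It uses partitions of unity, transversality of sections and the classical index formulas for vector fields. A reflection in the fibres cancels all contributions away from the singular set, and the local computation on the singular set is the degree of $t\mapsto t^k$.

## 1. Introduction

### The theorem

All manifolds and maps are smooth, and no orientability is assumed. Let $L$ be an $l$-manifold without boundary.

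A map $f\colon M^m\to L$ with $m\ge l$ is a *Morin map* if each singular point $p$ has a *Morin chart*. This consists of coordinates $(x,t,z)\in\mathbb R^{l-1}\times\mathbb R\times\mathbb R^{m-l}$ centred at $p$, and coordinates $(y_1,\dots,y_l)$ centred at $f(p)$, in which

$$
f=(x,h),\qquad h=t^{k+1}+\sum_{r=1}^{k-1}x_rt^{k-r}-\sum_{i\le\lambda}z_i^2+\sum_{i>\lambda}z_i^2 .
$$

The integer $k\in\{1,\dots,l\}$ is the *type* of $p$, and of the chart. We write $S(f)$ for the singular set and $A_k(f)$ for the set of points of type $k$.

Let $N$ be a compact $n$-manifold with $n>l$. A map $F\colon N\to L$ is *∂-Morin* if it has no singular point on $\partial N$ and its restrictions to $\operatorname{Int}N$ and $\partial N$ are Morin maps. For $n-l$ odd and $k$ odd, define signs as follows.

- For $p\in A_k(F)$, put $\varepsilon(p)=(-1)^\lambda$.
- For $p\in A_k(F|_{\partial N})$, take a Morin chart of $F|_{\partial N}$. The covector $d(y_l\circ F)_p$ is nonzero and vanishes on $T_p\partial N$. Let $\sigma=\pm1$ be its sign on inward vectors, and put $\varepsilon(p)=\sigma(-1)^\lambda$.

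Let $A_k^\pm\subset A_k(F)$ and ${}^\partial\!A_k^\pm\subset A_k(F|_{\partial N})$ be the subsets where $\varepsilon=\pm1$. These are the sets used in [Iw], where $\sigma$ appears as the coefficient of the inward coordinate. The signs are known not to depend on the charts; the appendix checks this for completeness.

**Theorem.** *Let $F\colon N^n\to L^l$ be a ∂-Morin map, where $N$ is compact with possibly empty boundary, $n>l$, $n$ is even and $l$ is odd. Then*

$$
\chi(N)=\sum_{k\text{ odd}}\Big(\chi(\overline{A_k^+})-\chi(\overline{A_k^-})\Big)+\frac12\sum_{k\text{ odd}}\Big(\chi(\overline{{}^\partial\!A_k^+})-\chi(\overline{{}^\partial\!A_k^-})\Big). \tag{1}
$$

### Previous results

For closed $N$, Fukuda [Fu] proved (1) for fold maps to $\mathbb R^l$, together with a congruence modulo 2 for all Morin maps. Saeki [Sa] extended these results to other targets. The integral formula for closed $N$ and all types $k$ has two proofs that I know of.

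- Dutertre and Fukui [DF, Theorem 6.2] work with stable maps and Viro's integration with respect to the Euler characteristic. They compute Euler characteristics of local fibres and apply a Fubini theorem, which requires a decomposition of the target into pieces over which the map is locally trivial.
- Ruiz [Ru] treats $L=\mathbb R^l$ by Morse theory for a generic linear function of $F$ on the manifolds $\overline{A_k^\pm}$. She uses Fukuda's genericity lemmas, perturbs certain critical points on the boundaries of these manifolds, and compares Hessians on successive strata.

The formula with boundary is due to Iwakura. The case $L=\mathbb R^l$ is [Iw, Theorem 4.3], the first main theorem of that paper. He also treats general targets when all singularities are folds, or when $(n,l)$ lies in Mather's nice dimensions [Iw, Theorems 4.5 and 4.6]. His proofs construct a smooth double of $F$, determine its normal forms, and apply the closed case.

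### What is new

The contribution of this paper is the proof. It assumes none of the results above and dispenses with their main steps.

- There is no doubling. The same two lemmas serve for the interior and the boundary.
- The map is never perturbed and the target is never decomposed. Stability, local triviality and Euler integration play no role.
- There is no generic projection and no cancellation between strata. Each term of (1) arises directly as a sum of indices on its own stratum.

As a by-product, Theorems 4.3, 4.5 and 4.6 of [Iw] are obtained at once, without the restriction to nice dimensions. The results of [Iw] on signatures and simplicial volume are not treated here.

The idea is as follows. Away from the singularities, $\ker dF$ has odd rank, so negating it reverses the index of every zero of a 1-form. This reflection fixes every form that factors through $dF$. It therefore suffices to write down one such form near the singular set and count its zeros there.

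The reflection is the classical reason that the Euler class of an odd-rank bundle is 2-torsion. The field in Lemma 1 is a simple instance of M.-H. Schwartz's radial vector fields [Sc]. Saji, Umehara and Yamada [SUY] earlier used vector fields adapted to Morin strata, with the Poincaré–Hopf theorem, to prove an index formula for homomorphisms between bundles of equal rank.

### The index formulas we use

Let $X$ be a vector field on a compact Riemannian manifold $W$, with finitely many zeros and none on $\partial W$.

- **Poincaré–Hopf** [Mi, §6]. If $X$ points outward along $\partial W$, then $\chi(W)=\sum_p\operatorname{ind}_pX$. In particular, closed odd-dimensional manifolds have $\chi=0$.
- **Morse** [Mo]; see also [Pu]. If the tangential component $X_\partial$ of $X$ along $\partial W$ has finitely many zeros, then $\chi(W)=\sum_p\operatorname{ind}_pX+\sum_q\operatorname{ind}_qX_\partial$. Here $q$ runs over the zeros of $X_\partial$ at which $X$ points inward.

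The index of an isolated zero of a 1-form is that of its dual vector field. Equivalently, it is the local degree of the coefficient map of the form in any chart. A point of a 0-manifold counts as a nondegenerate zero of index $1$.

## 2. A 1-form near the singular set

In this section $l$ is odd, $M$ has no boundary, and $f\colon M\to L$ is a Morin map with compact singular set $S$. Write $A_k=A_k(f)$ and $S_k=\bigcup_{j\ge k}A_j$.

We first read some standard facts off the normal form. In a Morin chart of type $j$,

$$
S_k=\{z=0,\ \partial_th=\dots=\partial_t^kh=0\}. \tag{2}
$$

Indeed, the type of a singular point $q$ is the codimension of the ideal of germs at $q$ generated by the components of $f-f(q)$ and the maximal minors of $df$. In the chart, this codimension is the order of vanishing of $\partial_th$ at $q$ as a function of $t$.

The functions $z_i,\partial_th,\dots,\partial_t^jh$ have independent differentials. So $S_k$ is a closed manifold of dimension $l-k$, and $S_{k+1}$ is a hypersurface in it.

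In the same chart, $A_j$ is the coordinate subspace of the variables
$$x'=(x_j,\dots,x_{l-1}),$$
which do not occur in $h$. In particular, **$f$ is an immersion on each $A_j$**.

Call a vector field *stratified* if it is tangent to every $A_k$. In the chart, any field $a(x')=\sum_{r\ge j}a_r(x')\partial_{x_r}$ is stratified by (2). So is the weighted Euler field

$$
E=\sum_{r<j}(r+1)x_r\partial_{x_r}+t\partial_t+\sum_i z_i\partial_{z_i},
$$

because $E(z_i)=z_i$ and

$$
E(\partial_t^kh)=(j+1-k)\,\partial_t^kh\qquad(1\le k\le j). \tag{3}
$$

**Lemma 1.** *There is a stratified vector field $v$ on $M$, with a finite set $Z$ of zeros in $S$, such that:*

(a) *Each $p\in Z$ has a Morin chart in which $v=E+a(x')$, where $a$ has a nondegenerate zero at $x'=0$. Write $\mu(p)=\operatorname{ind}_0a$.*

(b) *If $k$ is odd and $C$ is a union of components of $A_k$, then $\sum_{p\in Z\cap C}\mu(p)=\chi(\overline C)$.*

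*Proof.* (a) Start with $v=0$ and treat $j=l,l-1,\dots,1$ in turn. Suppose that $v$ is stratified and has the required form at its zeros in $S_{j+1}$. These zeros are isolated in $M$, so the zero set of $v|_{A_j}$ is compact.

By transversality, we can add a compactly supported field on $A_j$ so that $v|_{A_j}$ has finitely many zeros, all nondegenerate. The added field extends to a stratified field on $M$ vanishing near $S_{j+1}$: in charts of type $j$, extend it to depend on $x'$ only, and patch by a partition of unity.

At each zero $p\in A_j$, choose a Morin chart and write $v|_{A_j}=a(x')$. Replace $v$ by $(1-\rho)v+\rho(E+a)$, where $\rho$ is a bump function of small support, equal to $1$ near $p$. This does not change $v|_{A_j}$, since $E$ vanishes there. The inductive step is complete.

(b) Cut $S_k$ along the hypersurface $S_{k+1}$. Then $C$ becomes the interior of a compact manifold $W$ of even dimension $l-k$. The natural map $W\to\overline C$ is the identity on $C$, and it sends $\partial W$ onto $\overline C\setminus C$, a union of components of $S_{k+1}$. Both $\partial W$ and $\overline C\setminus C$ are closed odd-dimensional manifolds or empty, so

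$$
\chi(W)=\chi(W,\partial W)=\chi(\overline C,\overline C\setminus C)=\chi(\overline C).
$$

The field $v$ lifts to $W$ and is tangent to $\partial W$. Choose a field $\nu$ on $W$ that points inward along $\partial W$ and vanishes near $Z\cap C$. For $\delta>0$, the field $v+\delta\nu$ points inward.

Near a zero of $v$ on $\partial W$, of type $j>k$, the function $u=|\partial_t^{k+1}h|$ is a boundary defining function on $W$. By (3),
$$(v+\delta\nu)(u)=(j-k)u+\delta\,\nu(u)>0$$
on a neighbourhood of that zero which does not depend on $\delta$. By compactness, for small $\delta$ the zeros of $v+\delta\nu$ are therefore exactly the points $p\in Z\cap C$, with indices $\mu(p)$.

Apply Poincaré–Hopf to $-(v+\delta\nu)$. It has the same indices, since $\dim W$ is even. ∎

**Lemma 2.** *There is a section $w$ of $f^*T^*L$ such that, in a neighbourhood of $S$, the 1-form $\omega=w\circ df$ vanishes exactly on $Z$. At each $p\in Z\cap A_k$, in the chart of Lemma 1(a),*

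$$
w(p)=dy_l,\qquad
\operatorname{ind}_p\omega=\begin{cases}(-1)^\lambda\mu(p),&k\text{ odd},\\ 0,&k\text{ even}.\end{cases}
$$

*Proof.* In any Morin chart $U$, put $v_r=dx_r(v)$ and define

$$
w_U=dy_l+\sum_{r<l}(v_r-\partial_{x_r}h)\,dy_r .
$$

Then

$$
\omega_U:=w_U\circ df=\sum_{r<l}v_r\,dx_r+\partial_th\,dt+\sum_i\partial_{z_i}h\,dz_i. \tag{4}
$$

On $S\cap U$ we have $\partial_th=\partial_{z_i}h=0$, so $\omega_U(v)=\sum v_r^2$. If this sum vanishes at a point of $S$, then $df(v)=0$ there. This forces $v=0$, because $v$ is tangent to a stratum on which $f$ is an immersion. Hence $\omega_U(v)>0$ on $(S\setminus Z)\cap U$.

Cover $S$ by finitely many Morin charts, so that each $p\in Z$ lies only in its own chart from Lemma 1(a). Put $w=\sum\rho_Uw_U$, where the $\rho_U\ge0$ are compactly supported in the charts and sum to $1$ near $S$. Then $\omega(v)>0$ on $S\setminus Z$, so $\omega$ has no zeros near any point of $S\setminus Z$.

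Near $p\in Z\cap A_k$ we have $w=w_U$. All $v_r$ and $\partial_{x_r}h$ vanish at $p$, so $w(p)=dy_l$. By (4), the coefficient map of $\omega$ is

$$
\Big(2x_1,\dots,kx_{k-1},\ \ a(x'),\ \ (k+1)t^k+\sum_{r<k}(k-r)x_rt^{k-r-1},\ \ \pm2z_1,\dots,\pm2z_{m-l}\Big),
$$

with $\lambda$ minus signs. Scale the sum over $r<k$ down to $0$. Throughout this homotopy the origin is the only zero in a fixed neighbourhood, since the first components force $x_1=\dots=x_{k-1}=0$.

The resulting map is a product, of local degree $\mu(p)\cdot\deg(t\mapsto t^k)\cdot(-1)^\lambda$. The middle factor is $1$ for odd $k$ and $0$ for even $k$. ∎

## 3. Proof of the theorem

For a 1-form $\alpha$ on $N$, let $\alpha_\partial$ be its pull-back to $\partial N$. Call $\alpha$ *admissible* if $\alpha$ and $\alpha_\partial$ have finitely many zeros and $\alpha$ has none on $\partial N$. At a zero $q$ of $\alpha_\partial$, let $\sigma_\alpha(q)$ be the sign of $\alpha$ on inward vectors.

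Subtracting half of the identity $\sum_q\operatorname{ind}_q\alpha_\partial=\chi(\partial N)=0$ from Morse's formula gives, for admissible $\alpha$,

$$
\chi(N)=\sum_{\alpha(p)=0}\operatorname{ind}_p\alpha+\frac12\sum_{\alpha_\partial(q)=0}\sigma_\alpha(q)\operatorname{ind}_q\alpha_\partial. \tag{5}
$$

Put $\Sigma=S(F)\sqcup S(F|_{\partial N})$. We choose $\alpha$ so that the terms of (5) on $\Sigma$ give the right side of (1), and then show that the other terms sum to zero.

**The terms on $\Sigma$.** Apply Section 2 to $F|_{\operatorname{Int}N}$ and to $F|_{\partial N}$, obtaining finite sets $Z$ and $Z_\partial$ and two sections. Using a collar and a cutoff, choose a section $w$ of $F^*T^*L$ that equals the first section near $S(F)$ and the second on $\partial N$. Put $\omega=w\circ dF$.

Near $S(F)$ the zero set of $\omega$ is $Z$, and near $S(F|_{\partial N})$ the zero set of $\omega_\partial$ is $Z_\partial$. At $q\in Z_\partial$ we have $\omega_q=d(y_l\circ F)_q\ne0$. Thus $\omega$ has no zeros near $S(F|_{\partial N})$, and $\sigma_\omega(q)$ is the sign $\sigma$ in the definition of $\varepsilon(q)$. By transversality, a perturbation supported away from $\Sigma$ turns $\omega$ into an admissible form $\alpha$.

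By Lemma 2, points of even type contribute $0$ to (5). A point $p$ of odd type contributes $\varepsilon(p)\mu(p)$ if $p\in Z$, and $\frac12\varepsilon(p)\mu(p)$ if $p\in Z_\partial$.

Translating a Morin chart in the $x'$ directions shows that $\varepsilon$ is locally constant on each stratum of odd type. So Lemma 1(b) applies to each of $A_k^\pm$ and ${}^\partial\!A_k^\pm$. It shows that the terms of (5) on $\Sigma$ add up to the right side of (1).

**The other terms.** On $N\setminus\Sigma$, both $F$ and $F|_{\partial N}$ are submersions. So $K=\ker dF$ is a bundle of odd rank $n-l$, and it has a complement $H$ that is tangent to $\partial N$ along the boundary. To obtain $H$, take local right inverses of $dF$ that have values in $T\partial N$ at boundary points, patch them by a partition of unity, and take the image.

Let $R$ be the automorphism of $T(N\setminus\Sigma)$ equal to $-1$ on $K$ and $+1$ on $H$. It has the following properties:

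- $dF\circ R=dF$ and $\det R=-1$.
- Along the boundary, $R$ preserves $T\partial N=H\oplus(K\cap T\partial N)$ and has determinant $(-1)^{n-l-1}=+1$ on it.
- Along the boundary, $R$ exchanges inward and outward vectors.

Put $\beta=\alpha\circ R$. Near $\Sigma$ we have $\alpha=w\circ dF$, so $\beta=\alpha$ there. Hence $\beta$ extends to a smooth form on $N$ that agrees with $\alpha$ near $\Sigma$. The forms $\beta$ and $\beta_\partial$ have the same zeros as $\alpha$ and $\alpha_\partial$, so $\beta$ is admissible.

Composing with a bundle automorphism multiplies an index by the sign of the determinant. At zeros outside $\Sigma$ we therefore have

$$
\operatorname{ind}_p\beta=-\operatorname{ind}_p\alpha,\qquad
\operatorname{ind}_q\beta_\partial=\operatorname{ind}_q\alpha_\partial,\qquad
\sigma_\beta(q)=-\sigma_\alpha(q).
$$

Thus replacing $\alpha$ by $\beta$ keeps every term of (5) on $\Sigma$ and negates every other term. Averaging (5) for $\alpha$ and for $\beta$ gives (1). ∎

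## Appendix. The signs do not depend on the chart

Let $n-l$ and $k$ be odd, let $p$ have type $k$, and put $Y=F^{-1}(F(p))$. In a Morin chart, the homeomorphism $\tau=\operatorname{sgn}(t)|t|^{(k+1)/2}$ turns $h|_{x=0}$ into a nondegenerate quadratic form $Q(\tau,z)$ of index $\lambda$. Write $\mathbb S^d$ for the $d$-sphere, with $\mathbb S^{-1}=\emptyset$.

If $p$ is an interior point, then $Y$ is locally the cone $\{Q=0\}\subset\mathbb R^{n-l+1}$. Its link is $\mathbb S^{\lambda-1}\times\mathbb S^{n-l-\lambda}$, which has Euler characteristic $2-2\varepsilon(p)$.

If $p\in\partial N$, extend $x_r$ to a neighbourhood in $N$ as $y_r\circ F$, and extend $t$ and $z$ arbitrarily. The function $s=\sigma\big(y_l\circ F-h(x,t,z)\big)$ vanishes on $\partial N$, and $ds_p$ is positive on inward vectors. So $(x,t,z,s)$, with $s\ge0$, is a chart of $N$ in which $F=(x,h+\sigma s)$. This is the normal form used to define the signs in [Iw].

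In this chart $Y$ is locally homeomorphic to the cone $\{\sigma Q\le0\}\subset\mathbb R^{n-l}$. Its link deformation retracts onto $\mathbb S^{b-1}$, where $b=\lambda$ if $\sigma=1$ and $b=n-l-\lambda$ if $\sigma=-1$. The Euler characteristic of the link is $1-(-1)^b=1-\varepsilon(p)$.

In both cases $\varepsilon(p)$ is determined by the local homology $H_*(Y,Y\setminus\{p\})$, which does not involve a chart.
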